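# Centres of dilations and rigidity of homomorphisms of Mordell–Weil groups

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $K$ be a number field and $A$ an abelian variety over $K$. At a finite place $v$ of good reduction, with residue field $k_v$, write $A_v$ for the reduced variety and $A(v)$ for the image of the reduction map $sp_v:A(K)\to A_v(k_v)$. Following Khare and Prasad [KP1], an endomorphism $\phi$ of the abstract group $A(K)$ is said to *specialise mod $v$* if it fits into a commutative square of homomorphisms

$$\begin{array}{ccc} A(K) & \xrightarrow{\phi} & A(K) \\ sp_v \downarrow & & \downarrow sp_v \\ A(v) & \xrightarrow{\phi_v} & A(v). \end{array}$$

Prompted by the work of Corrales-Rodrigáñez and Schoof [RS] on the support problem, they raised the following question.

**Question 1** *If $\phi$ specialises mod $v$ for almost all $v$, must it agree with an endomorphism of $A$ on a subgroup of finite index?*

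Their main theorem is the statement below, under the stronger hypotheses that $\mathrm{End}_{\overline K}(A)=\mathbf Z$ and that $\dim A$ is odd, $2$ or $6$. The purpose of this note is to give a simpler proof of it.

**Theorem 1** *Suppose that $\mathrm{End}_K(A)=\mathbf Z$, and let $\phi:A(K)\to A(K)$ be a homomorphism which specialises mod $v$ for almost all $v$.*

1. *There is an integer $n$ such that $\phi(P)=nP$ for all $P$ in a subgroup of finite index of $A(K)$.*

2. *If $A(K)$ has a point of infinite order, there is an integer $n$ such that $\phi(P)=nP$ for all $P\in A(K)$.*

The theorem is known in this generality, see [KP2] and [P2, Proposition 9]. The proof in [KP1] depends on Serre's open image theorem and on the Kummer theory of Jacquinot and Ribet. The shortest published route that we know has two stages.

The first stage is Larsen's solution of the support problem [L], which gives part 1. It works modulo a large prime, and uses Serre's theorem on homotheties for large $\ell$, a mod $\ell$ form of Faltings' theorem, Galois cohomology and Goursat's lemma. The second stage deals with torsion, where small primes $\ell$ cannot be avoided. One has to show that a non-torsion point has infinitely many reductions of order prime to $\ell$. This is deduced from an open image theorem for the Kummer extensions ([KP1, Lemma 5], [Pi], [P1]).

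We replace both stages by one argument of affine geometry, the same for every $\ell$. The towers of $\ell$-power division points of $P$ and of $\phi(P)$ lie in two affine spaces over $\mathbf Q_\ell$. A Galois element which is a scalar $\neq1$ on the Tate module acts on their product as a dilation. The centres of such dilations fill out an affine subspace, and the hypothesis on $\phi$ forces this subspace to be a graph. Its slope is the number $n$. No Galois cohomology, open image theorem or linear disjointness of fields is needed, and there are no denominators or torsion points to be removed afterwards.

Theorem 1 is proved in Section 2. Section 3, which is not needed for that proof, shows that the same argument gives Larsen's theorem and its sharp form for simple abelian varieties.

## 2 Rigidity for abelian varieties

### 2.1 Division towers and dilations

Put $G=\mathrm{Gal}(\overline K/K)$ and fix a prime $\ell$. Let $T=T(A)$ be the $\ell$-adic Tate module and $V=V(A)=T\otimes\mathbf Q_\ell$. We use the Mordell–Weil theorem, the Chebotarev density theorem, and the fact that reduction at a good place not above $\ell$ is bijective on geometric $\ell^n$-torsion. Beyond these we quote two results, valid for all abelian varieties $A,B$ over $K$.

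* (Faltings [F, §5]) *The $G$-module $V(A)$ is semisimple, and $\mathrm{Hom}_G(T(A),T(B))=\mathrm{Hom}_K(A,B)\otimes\mathbf Z_\ell$.* In particular, if $\mathrm{End}_K(A)=\mathbf Z$, then $\mathrm{End}_G(T)=\mathbf Z_\ell$ and $V$ is irreducible.

* (Bogomolov [B, Corollaire 1]) *The image of $G$ in $\mathrm{Aut}(T)$ contains an open subgroup of the scalars $\mathbf Z_\ell^*$.* In particular, some $z\in G$ acts on $T$ as a scalar $\lambda$ which is not a root of unity. We fix such a $z$.

Both results concern only torsion points. Both already underlie [KP1], the first by way of Serre's theorem.

A *tower* is a sequence $x=(x_0,x_1,\dots)$ in $A(\overline K)$ with $\ell x_{n+1}=x_n$ for all $n$. We say that $x$ *lies over* $x_0$. There is a tower over every point, and the towers form a $G$-module. Those over $0$ form $T$. Multiplication by $\ell$ is bijective on towers, its inverse being the shift. So the towers over points of $A[\ell^\infty]$ form $\bigcup_n\ell^{-n}T=V$.

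For $P\in A(K)$ put

$$E_P=\{\text{towers } x \;:\; x_0-P\in A[\ell^\infty]\}.$$

This is a coset of $V$, hence an affine space over $\mathbf Q_\ell$. The group $G$ acts on it by affine maps, whose linear parts give the usual action on $V$. Inside $E_P$, the towers over $P$ itself form a coset of $T$.

Call $\sigma\in G$ a *dilation* if it acts on $V$ as a scalar $\mu\ne1$. Then $\sigma$ has exactly one fixed point in $E_P$, namely $e+(\sigma e-e)/(1-\mu)$ for any $e\in E_P$. The same holds in a product $E_P\times E_Q$. We call the fixed point the *centre* of $\sigma$.

**Lemma 1** *For any $P,Q\in A(K)$ there is a non-empty $G$-stable affine subspace $C\subset E_P\times E_Q$ every point of which is the centre of a dilation.*

**Proof:** Let $N$ be the kernel of the action of $G$ on $T$. Let $C$ be the set of centres of the dilations $\tau z^k$, with $\tau\in N$ and $k\geq1$. These are exactly the elements of $G$ acting on $T$ as one of $\lambda,\lambda^2,\dots$. They are therefore permuted by conjugation, and so $C$ is $G$-stable.

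An element $\tau\in N$ acts on $E_P\times E_Q$ as translation by a vector $t(\tau)$. Computing $t(\tau)$ on a pair of towers over $P$ and $Q$ shows that $t$ is a continuous homomorphism from $N$ to $T\times T$. Its image $W$ is a compact subgroup, hence a $\mathbf Z_\ell$-module.

If $c$ is the centre of $z$, then $\tau z^kc-c=t(\tau)$, so the centre of $\tau z^k$ is $c+t(\tau)/(1-\lambda^k)$. As $\lambda$ is a unit, the non-zero numbers $1-\lambda^k$ have arbitrarily large valuation. Therefore

$$C=c+\bigcup_{k\ge1}\frac{1}{1-\lambda^k}\,W=c+\mathbf Q_\ell W,$$

which is an affine subspace. $\square$

Reduction mod $v$ enters through the following condition on a pair of rational points $P,Q$:

$$\text{for almost all } v,\ \text{the order of } Q \bmod v \text{ divides the order of } P \bmod v. \tag{$*$}$$

**Lemma 2** *Suppose that $P,Q\in A(K)$ satisfy $(*)$, and let $(x,y)\in E_P\times E_Q$ be the centre of a dilation $\sigma$. If $x$ lies over $P$, then $y$ lies over $Q$.*

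**Proof:** Let $\sigma$ act on $T$ as $\mu$, and let $\ell^m$ be the exact power of $\ell$ dividing $\mu-1$. Choose a finite Galois extension $L/K$ over which $x_m$, $y_m$ and the points of $A[\ell^{m+1}]$ are rational. By Chebotarev's theorem, $\sigma|_L$ is the Frobenius element of infinitely many unramified places $w$ of $L$. Choose $w$ above a place $v\nmid\ell$ of good reduction at which the divisibility in $(*)$ holds. Denote reduction mod $w$ by a bar.

Reduction identifies $A[\ell^{m+1}]$ with $A_v[\ell^{m+1}]$, and carries $\sigma$ to the Frobenius of $k_v$. Since $\sigma$ fixes no point of order $\ell^{m+1}$, the finite group $A_v(k_v)$ has no point of that order. Hence every element of $\ell^mA_v(k_v)$ has order prime to $\ell$.

As $\sigma$ fixes $x_m$ and $y_m$, their reductions belong to $A_v(k_v)$. So $\overline P=\ell^m\overline x_m$ and $\overline y_0=\ell^m\overline y_m$ have order prime to $\ell$. By $(*)$ the same is true of $\overline Q$, and hence of $\overline y_0-\overline Q$. But $y_0-Q$ has $\ell$-power order, and reduction is injective on such points. Thus $y_0=Q$. $\square$

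### 2.2 Proof of Theorem 1

**Proposition 1** *Assume $\mathrm{End}_K(A)=\mathbf Z$. If $P,Q\in A(K)$ satisfy $(*)$ and $P$ has infinite order, then $Q\in\mathbf ZP$.*

**Proof:** Let $\ell$ be any prime, take $C$ as in Lemma 1, and let $\pi:C\to E_P$ be the projection.

*The map $\pi$ is surjective.* Its image is a $G$-stable affine subspace of $E_P$. Since $V$ is irreducible, the image is either $E_P$ or a single tower $x$. In the second case $G$ fixes every $x_n$. The non-torsion point $x_0$ is then divisible by every power of $\ell$ in the finitely generated group $A(K)$, which is impossible.

*The map $\pi$ is injective.* Fix a tower $x$ over $P$. The towers $y$ with $(x,y)\in C$ form a non-empty affine subspace of $E_Q$. By Lemma 2 they all lie over $Q$, hence in one coset of $T$. Since $T$ contains no $\mathbf Q_\ell$-line, there is just one such $y$. An affine map with a one-point fibre is injective.

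Thus $C$ is the graph of a $G$-equivariant affine map $f:E_P\to E_Q$. With $x,y$ as in the last paragraph, write $f(x+s)=y+u(s)$ for $s\in V$. The linear part $u$ commutes with $G$. By Lemma 2, $f$ takes towers over $P$ to towers over $Q$, so $u(T)\subset T$. Hence $u\in\mathrm{End}_G(T)=\mathbf Z_\ell$. The equality $f(\sigma x)=\sigma y$ now reads

$$\sigma y-y=u(\sigma x-x)\qquad\text{for all }\sigma\in G. \tag{1}$$

Given $n$, choose an integer $a\equiv u \pmod{\ell^n}$. As $\sigma x-x\in T$, the $n$-th component of (1) is $\sigma y_n-y_n=a(\sigma x_n-x_n)$. So $y_n-ax_n$ is fixed by $G$, and

$$Q-aP=\ell^n(y_n-ax_n)\in\ell^nA(K).$$

The class of $Q$ in the finitely generated group $A(K)/\mathbf ZP$ is therefore divisible by every power of every prime. Hence it is zero. $\square$

**Proof of Theorem 1:** If $A(K)$ is a torsion group, it is finite and part 1 holds with the zero subgroup. So it is enough to prove part 2.

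The commutative square shows that $P$ and $Q=\phi(P)$ satisfy $(*)$ for every $P\in A(K)$. By Proposition 1, for each $P$ of infinite order there is an integer $n_P$ with $\phi(P)=n_PP$. Every non-zero vector of $A(K)\otimes\mathbf Q$ is then an eigenvector of $\phi\otimes1$. So $\phi\otimes 1$ is a scalar, and all the $n_P$ are equal to one integer $n$. Finally, a torsion point $R$ is the difference $(P+R)-P$ of two points of infinite order, so $\phi(R)=nR$ as well. $\square$

**Remarks:**

1. Several ingredients are borrowed. The device in Lemma 2, bounding the $\ell$-part of $A_v(k_v)$ by making Frobenius a homothety, comes from the proof of Lemma 5 of [KP1] and is also used in [L]. The Galois action on division towers, and its relation to the orders of reductions, are studied by Pink [Pi] and by Jones and Rouse [JoR]. Larsen [L] obtains his endomorphism by factoring one Kummer map through another and applying Faltings' theorem, and (1) is an $\ell$-adic version of that step.

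2. What we have not seen elsewhere is the use of the space of centres $C$ and its identification with a graph. Lemma 1 is a geometric relative of Sah's lemma on central elements and cohomology ([KP1, Lemma 1]). Its advantage is that it also produces the Galois elements to which Chebotarev's theorem is applied. The earlier proofs construct these separately.

## 3 Morphisms between two abelian varieties

The next proposition is also known. Part 1 is due to Larsen [L], and for part 2 see [KP2] and [P2, Proposition 9]. We include it to show that the method does not depend on the absence of endomorphisms.

**Proposition 2** *Let $A,B$ be abelian varieties over $K$, and suppose that $P\in A(K)$ and $Q\in B(K)$ satisfy $(*)$.*

1. *There are $\alpha\in\mathrm{Hom}_K(A,B)$ and an integer $k\ge1$ with $kQ=\alpha(P)$.*

2. *If $A$ is simple over $K$ and $P$ has infinite order, one can take $k=1$.*

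**Proof:** Define dilations, $z$ and $N$ using the Tate module of $A\times B$. Lemmas 1 and 2 hold with the same proofs, the field $L$ now being chosen to split $(A\times B)[\ell^{m+1}]$. Put $M=B(K)/\mathrm{Hom}_K(A,B)P$.

Suppose that $x,y$ are towers over $K$-rational points of $A,B$, and that (1) holds for some $u\in\mathrm{Hom}_K(A,B)\otimes\mathbf Z_\ell$. If $a\in\mathrm{Hom}_K(A,B)$ is congruent to $u$ mod $\ell^n$, then $y_0-a(x_0)\in\ell^nB(K)$ as before. Letting $n$ grow gives

$$y_0=u(x_0)\quad\text{in } B(K)\otimes\mathbf Z_\ell. \tag{2}$$

For part 1, fix one prime $\ell$ and let $(x,y)\in C$ be the centre of $z$. Multiplying $P$ and $Q$ by the same power of $\ell$ preserves $(*)$, so we may assume that $x$ and $y$ lie over $P$ and $Q$. By Lemma 2 the fibre of $\pi$ over $x$ is a point. So $C$ is the graph of an equivariant affine map from $\pi(C)$ to $E_Q$.

By semisimplicity, the linear part of this map extends to a $G$-map $u:V(A)\to V(B)$, and (1) holds. By Faltings' theorem, $\ell^ru\in\mathrm{Hom}_K(A,B)\otimes\mathbf Z_\ell$ for some $r\geq 0$. Applying (2) to $x$, $\ell^ry$ and $\ell^ru$ shows that $\ell^rQ$ vanishes in $M\otimes\mathbf Z_\ell$. Thus $Q$ has finite order in $M$.

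For part 2, let $\ell$ be any prime. We claim that $\pi$ is surjective. If not, the direction of $\pi(C)$ is a proper $G$-stable subspace of $V(A)$. By Faltings' theorem it is killed by some non-zero $u\in\mathrm{End}_K(A)\otimes\mathbf Z_\ell$. Take $x\in\pi(C)$, and $r$ such that $\ell^rx$ lies over $\ell^rP$. Then (2), applied with $B=A$ to the towers $\ell^rx$ and $0$, gives $\ell^ru(P)=0$ in $A(K)\otimes\mathbf Z_\ell$.

Non-zero elements of $\mathrm{End}_K(A)$ are isogenies, so the map $\alpha\mapsto\alpha(P)$ is injective on $\mathrm{End}_K(A)$. It stays injective after tensoring with $\mathbf Z_\ell$. Hence $\ell^ru=0$, a contradiction.

As in Proposition 1, $C$ is now the graph of a map $E_P\to E_Q$ taking towers over $P$ to towers over $Q$. Its linear part lies in $\mathrm{Hom}_G(T(A),T(B))=\mathrm{Hom}_K(A,B)\otimes\mathbf Z_\ell$. By (2), $Q$ vanishes in $M\otimes\mathbf Z_\ell$. This holds for every $\ell$, so $Q$ vanishes in $M$. $\square$

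For two elliptic curves, part 2 gives the affirmative answer to the stronger form of Question 2 of [KP1].

**Remark on [LS] and [W]:** Perucca [P2] reports that Wittenberg [W], building on a manuscript of Larsen and Schoof [LS], gave a proof of Larsen's theorem which uses the hypothesis at only one prime $\ell$. So that feature of the proof of part 1 above is not new. We know these two unpublished texts only through citations of them, and have not compared their arguments with ours.
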